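\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Lex}[1]{\mathcal L_{#1}^{\exists}}
\newcommand{\Lthick}[2]{\mathcal L_{#1}^{\forall,#2}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Fourier Supports, Unconditional Branches,\\ and Hyperbolicity at One Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mei proved that separated branches of a group acting on a hyperbolic space
span an unconditional family in noncommutative $L^4$, provided one orbit ball
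is finite. If the branches miss only finitely many group elements, the same
holds in $L^p$ for all $1<p<\infty$. We give a short proof under the original
hypotheses. In place of a Cotlar identity, it uses four products that have only
finitely many frequencies in common and would be nearly equal if
unconditionality failed. We also prove Mei's characterization of hyperbolicity
without asymptotic cones, and show that a single scale suffices.
\end{abstract}

\section*{Introduction}

Let $f$ and $g$ be trigonometric polynomials, the first with positive
frequencies and the second with negative ones. The theorem of M.~Riesz for
$p=4$ says that $f$ and $g$ cannot be close in $L^4(\mathbb T)$ unless both are
small. This can be read off from Fourier supports. If $f$ is close to $g$, then
$f\bar g$ and $g\bar f$ are both close to $|f|^2$ in $L^2$. These two products
have no frequency in common, so $|f|^2$ is small.

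Mei and Ricard \cite{MR17} extended Riesz's theorem to free groups, with the
first letter of a word in the role of the sign of an integer. Mei \cite{Me24}
then treated a discrete group $\Gamma$ acting by isometries on a
$\delta$-hyperbolic space $X$ with base point $o$. For a subset $A$ of the
sphere $S_m(o)$, the \emph{branch} $\Lex A$ consists of the $g\in\Gamma$ such
that some geodesic from $o$ to $g.o$ crosses $A$. It lies in a slightly larger
\emph{thick branch}, defined in Section~1. We reprove the two principal
theorems of \cite{Me24}, the second in a stronger form.

\paragraph{Theorem A: unconditionality of branches (Theorem~\ref{thm:main}).}
Suppose that the sets $A_i\subset S_m(o)$ have disjoint thick branches, as
happens when they are $4\delta$-separated. Suppose also that only finitely many
elements of $\Gamma$ move $o$ by less than $2m+2\delta$. Then the branches
$\Lex{A_i}$ span an unconditional family of subspaces of
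$L^4(\widehat\Gamma)$. If their union has finite complement, then together with
that complement they give an unconditional decomposition of
$L^p(\widehat\Gamma)$ for every $1<p<\infty$.

\medskip
Our proof is the argument of the first paragraph with four products instead of
two. By convexity it is enough to divide the branches into two classes. If
$y_0$ and $y_1$ are supported on these classes, then outside a fixed finite set
no frequency occurs in all of
\[
 y_0y_0^*,\qquad y_0y_1^*,\qquad y_1y_0^*,\qquad y_1y_1^*.
\]
When $y_0$ is close to $y_1$, the four products are close to one another, so
they are small. This gives one inequality, from which both parts of Theorem~A
follow.

The proof in \cite{Me24} goes through a Cotlar identity relating four
multipliers: an exact one, a thick one, and their right-handed versions. Mei
shows that this identity, which depends on a thickness $\rho$ and a radius $m$,
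also detects hyperbolicity.

\paragraph{Theorem B: hyperbolicity at one scale (Theorem~\ref{thm:scale}).}
A connected graph with a vertex-transitive action of $\Gamma$ is hyperbolic if
and only if the action has the $(\rho,m)$-Cotlar property for some $\rho>0$ and
some integer $m\geq20\rho$.

\medskip
In \cite[Theorem~4.4]{Me24} the property is required along a sequence
$m_k\to\infty$ with $m_{k+1}/m_k$ bounded, and the proof relies on a criterion
for hyperbolicity in terms of asymptotic cones. We show directly, by choosing
nearest points, that triangles are slim.

The closest earlier work is \cite{Me24}. The statement of
Lemma~\ref{lem:local} and the separate treatment of low frequencies come from
there, as does the first step in the proof of Theorem~B. Passing from $L^p$ to
$L^{2p}$ by squaring is Cotlar's method \cite{Co55}, brought to free groups in
\cite{MR17}. Gonz\'alez-P\'erez, Parcet and Xia \cite{GPX22} put the underlying
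identity in factored form, and Lu and Xia \cite{LX26} use a high-frequency
version for graph products. We keep Cotlar's induction but need only a
statement about supports to run it; Remark~\ref{rem:compare} compares the two
arguments. No result of these papers is assumed below.

Section~1 fixes notation. Section~2 locates the frequencies of a product, and
Section~3 proves Theorem~A. Section~4, which is independent of Section~3,
proves Theorem~B.

\section{Notation and Fourier projections}

Let a discrete group $\Gamma$ act by isometries on a geodesic space $(X,d)$
with base point $o$, and put $|g|=d(o,g.o)$. We write $B_\rho(a)$ for an open
ball, $S_m(o)$ for a sphere, and $[u,v]$ for a geodesic parametrized by
arclength from $u$. For $\delta>0$, the space is \emph{$\delta$-hyperbolic} if
in each geodesic triangle every point of one side is at distance less than
$\delta$ from one of the other sides. For $A\subset S_m(o)$ and $\rho>0$, the
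branch and the thick branch of $A$ are
\begin{align*}
 \Lex A&=\{g:\text{some geodesic $[o,g.o]$ meets $A$}\},\\
 \Lthick A\rho&=\bigcup_{a\in A}\{g:\text{every geodesic $[o,g.o]$ meets $B_\rho(a)$}\}.
\end{align*}
A geodesic from $o$ can meet $B_\rho(a)$, where $a\in S_m(o)$, only at times in
$(m-\rho,m+\rho)$. If it meets two such balls, their centers are therefore less
than $4\rho$ apart. Hence, for $A,A'\subset S_m(o)$,
\begin{equation}\label{eq:separated}
 d(A,A')\geq4\rho\quad\Longrightarrow\quad
 \Lthick A\rho\cap\Lthick{A'}\rho=\varnothing.
\end{equation}

A \emph{polynomial} is a finite sum $x=\sum_g c_g\lambda_g$, where $\lambda$ is
the left regular representation. Its \emph{support} is $\{g:c_g\neq0\}$ and its
trace is $\tau(x)=c_e$. For $1\leq p<\infty$, the space $L^p(\widehat\Gamma)$
is the completion of the polynomials in the norm
$\|x\|_p=\tau((x^*x)^{p/2})^{1/p}$. We use only basic properties of these
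spaces \cite{PX03}. The norms increase with $p$ and satisfy
\[
 \|x^*\|_p=\|x\|_p,\qquad \|xx^*\|_p=\|x\|_{2p}^2,\qquad
 \|xy\|_p\leq\|x\|_{2p}\|y\|_{2p}.
\]
The Riesz--Thorin theorem holds, and for $1<p<\infty$ the dual of $L^p$ is
$L^{p/(p-1)}$ under the pairing $\tau(xy^*)$.

For $S\subset\Gamma$ put $P_Sx=\sum_{g\in S}c_g\lambda_g$. This is an
orthogonal projection on $L^2$, and
\begin{equation}\label{eq:basic}
 P_{S^{-1}}x=(P_S(x^*))^*,\qquad \|P_Sx\|_p\leq(\#S)\,\|x\|_1,
\end{equation}
the latter because $|c_g|\leq\|x\|_1$.

\section{Geometry and Fourier supports}

In this section and the next, $X$ is $\delta$-hyperbolic, $m>0$, and
$(A_i)_{i\in I}$ is a family of subsets of $S_m(o)$. Put
\[
 U_i=\Lex{A_i},\qquad V_i=\Lthick{A_i}\delta,\qquad U=\bigcup_iU_i,\qquad
 E=\{q\in\Gamma:|q|<2m+2\delta\}.
\]
Two geodesics with the same endpoints form a degenerate triangle, so
$U_i\subset V_i$. We need one more geometric fact, which is
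\cite[Lemma~2.3]{Me24}.

\begin{lemma}[Frequencies of a product]\label{lem:local}
For all $i,j\in I$, we have $U_iU_j^{-1}\subset E\cup V_i\cup V_j^{-1}$.
\end{lemma}

\begin{proof}
Let $q=gh^{-1}$ with $g\in U_i$ and $h\in U_j$. Exchanging $g$ and $h$ inverts
$q$, and $E=E^{-1}$, so we may assume $|h|\leq|g|$. Take $a\in A_i$ on a
geodesic $[o,g.o]$. If $q\notin V_i$, some geodesic $[o,q.o]$ misses
$B_\delta(a)$. The third side $[g.o,q.o]$, which has length $|h|$, must then
meet this ball. Thus
\[
 (|g|-m)+d(a,q.o)=d(g.o,a)+d(a,q.o)<|h|+2\delta\leq|g|+2\delta.
\]
It follows that $|q|\leq m+d(a,q.o)<2m+2\delta$, that is, $q\in E$.
\end{proof}

\section{\texorpdfstring{$L^p$}{Lp}-unconditionality}

For complex coefficients $|\eps_i|\leq1$, define on polynomials
\[
 H_\eps^\exists=\sum_i\eps_iP_{U_i},\qquad
 H_\eps^\forall=\sum_i\eps_iP_{V_i}.
\]
Let $\kappa_p$ be the norm of $P_E:L^1\to L^p$. By \eqref{eq:basic},
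$\kappa_p\leq\#E$.

\begin{theorem}[Main theorem; {\cite[Theorem~3.1]{Me24}}]\label{thm:main}
Suppose that the sets $V_i$ are pairwise disjoint and that $E$ is finite.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every polynomial $x$ supported in $U$ and all $|\eps_i|\leq1$,
\[
 \|H_\eps^\exists x\|_4=\|H_\eps^\forall x\|_4
 \leq4\big(9+\sqrt{\kappa_2}\big)\|x\|_4.
\]
Hence the closed spans of the sets $\lambda(U_i)$ form an unconditional family
in $L^4(\widehat\Gamma)$.

\item If $F=\Gamma\setminus U$ is also finite, then for $1<p<\infty$ there is a
constant $C_p$, depending only on $p$, $\#E$ and $\#F$, such that for all
$|\eps_i|\leq1$,
\[
 \|H_\eps^\exists x\|_p+\|H_\eps^\forall x\|_p\leq C_p\|x\|_p,
 \qquad x\in L^p(\widehat\Gamma).
\]
Hence the closed spans of $\lambda(F)$ and of the sets $\lambda(U_i)$ form an
unconditional decomposition of $L^p(\widehat\Gamma)$.
\end{enumerate}
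\end{theorem}

\begin{proof}
By density it suffices to prove the inequalities for polynomials. Since
$V_i\cap U=U_i$, we have $H_\eps^\exists=H_\eps^\forall P_U$. For $J\subset I$
put $V_J=\bigcup_{i\in J}V_i$. If all $\eps_i\in[0,1]$, then $H_\eps^\forall x$
is the average over $\theta\in[0,1]$ of $P_{V_J}x$ with
$J=\{i:\eps_i>\theta\}$. Splitting complex coefficients into four such parts
gives
\begin{equation}\label{eq:convex}
 \|H_\eps^\forall x\|_p\leq4\sup_J\|P_{V_J}x\|_p.
\end{equation}

\emph{The four products.} Fix $J$, and put $W_0=V_J$ and
$W_1=\Gamma\setminus V_J$. The four sets
\[
 D_{st}=\Gamma\setminus\big(E\cup W_s\cup W_t^{-1}\big),\qquad s,t\in\{0,1\},
\]
partition $\Gamma\setminus E$. Let $p\geq2$, and suppose that each $P_{D_{st}}$
has norm at most $K$ on $L^p$, where $K\geq1$. We claim that
\begin{equation}\label{eq:double}
 \|P_{V_J}x\|_{2p}\leq\big(9K+\sqrt{\kappa_p}\big)\|x\|_{2p}
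 \qquad\text{for every polynomial $x$ supported in $U$.}
\end{equation}
Normalize $\|x\|_{2p}=1$, and put $y_0=P_{V_J}x$, $y_1=y_0-x$ and
$N=\|y_0\|_{2p}$. Each $y_s$ is supported on branches $U_i$ with
$V_i\subset W_s$. By Lemma~\ref{lem:local}, the support of $y_sy_t^*$ misses
$D_{st}$, so
\begin{equation}\label{eq:four}
 y_0y_0^*=P_E(y_0y_0^*)+\sum_{s,t}P_{D_{st}}\big(y_0y_0^*-y_sy_t^*\big).
\end{equation}
The first term has $L^p$-norm at most $\kappa_p\|y_0\|_2^2\leq\kappa_p$. Since
$\|y_0-y_1\|_{2p}=1$, H\"older's inequality gives
$\|y_0y_0^*-y_sy_t^*\|_p\leq2N+1$. Therefore $N^2\leq\kappa_p+4K(2N+1)$, which
forces $N\leq9K+\sqrt{\kappa_p}$. This proves \eqref{eq:double}.

\emph{Part} (a). For $p=2$ we may take $K=1$. Combine \eqref{eq:double} with
\eqref{eq:convex}.

\emph{Part} (b). Put $M_p=\sup_J\|P_{V_J}\|_{L^p\to L^p}$, so that $M_2\leq1$.
Suppose that $M_p<\infty$ for some $p\geq2$. The projection $P_{D_{st}}$ is the
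product of $1-P_E$, $P_{W_{1-s}}$ and $P_{W_{1-t}^{-1}}$, so by
\eqref{eq:basic} we may take $K=(1+\kappa_p)(1+M_p)^2$ for every $J$. For any
polynomial $x$ we have $P_{V_J}x=P_{V_J}(x-P_Fx)+P_{V_J\cap F}x$, and $x-P_Fx$
is supported in $U$. Thus \eqref{eq:double} and \eqref{eq:basic} give
\[
 M_{2p}\leq\big(9K+\sqrt{\kappa_p}\big)(1+\#F)+\#F.
\]
Hence $M_p$ is finite for $p=2,4,8,\dots$, then for $2\leq p<\infty$ by
interpolation, and for $1<p\leq2$ by duality, since $P_{V_J}$ is self-adjoint.
Now apply \eqref{eq:convex} and $H_\eps^\exists=H_\eps^\forall(1-P_F)$.
\end{proof}

By \eqref{eq:separated}, the $V_i$ are disjoint whenever the $A_i$ are
$4\delta$-separated. If the $A_i$ also cover $S_m(o)$, then $F\subset E$ and
part (b) applies. These are Corollaries~3.3 and~3.4 of \cite{Me24}.

\begin{remark}
Finiteness of $E$ was used only through $\kappa_2<\infty$ in (a), and through
$\kappa_p<\infty$ for $p=2,4,8,\dots$ in (b). The proof also covers trees with
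$\delta=0$ and the convention $B_0(a)=\{a\}$. In that case the computation in
Lemma~\ref{lem:local} gives $d(a,q.o)\leq m$, and then $|q|<2m$ because $a$ is
not on the unique geodesic $[o,q.o]$.
\end{remark}

\begin{remark}\label{rem:compare}
If one multiplies out the differences in \eqref{eq:four} and collects terms,
one recovers Mei's Cotlar identity for coefficients in $\{0,1\}$. The proof
above shows that this algebraic form is not needed for boundedness. It does
give better constants: our recursion bounds $M_p$ exponentially as
$p\to\infty$, whereas the one in \cite{Me24} yields a power of $p$. No growth
rate is asserted in \cite[Theorem~3.1]{Me24}.
\end{remark}

\section{A one-scale characterization of hyperbolicity}

Now let $X$ be a connected graph with edges of length one, let $o$ be a vertex,
and let $\Gamma$ act by graph automorphisms, transitively on the vertices. We
write \cite[Definition~4.1]{Me24} in terms of symbols.

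\begin{definition}
Let $\rho>0$ and let $m$ be a positive integer. Consider a finite family of
sets $A_i\subset S_m(o)$ with disjoint thick branches $\Lthick{A_i}\rho$, and
coefficients $|\eps_i|\leq1$. Put
$\phi=\sum_i\eps_i\mathbf 1_{\Lex{A_i}}$ and
$\psi=\sum_i\eps_i\mathbf 1_{\Lthick{A_i}\rho}$. The action has the
\emph{$(\rho,m)$-Cotlar property} if, for all such data,
\begin{equation}\label{eq:cotlar}
 \phi(g)\overline{\phi(h)}
 =\psi(q)\overline{\psi(h)}+\psi(g)\overline{\psi(q^{-1})}
  -\psi(q)\overline{\psi(q^{-1})}
\end{equation}
whenever $g,h\in\bigcup_i\Lex{A_i}$ and $q=gh^{-1}$ satisfies
$|q|\geq2m+2\rho$.
\end{definition}

Mei also includes the variant of \eqref{eq:cotlar} with $\phi(g),\phi(h)$ in
place of $\psi(g),\psi(h)$. The next theorem and its proof are valid with or
without it.

\begin{theorem}[One scale suffices]\label{thm:scale}
If $X$ is $\delta$-hyperbolic, the action has the $(\delta,m)$-Cotlar property
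for every $m$. Conversely, if it has the $(\rho,m)$-Cotlar property for one
pair with $m\geq20\rho$, then $X$ is hyperbolic.
\end{theorem}

For the converse we show that a distant geodesic is seen under a small angle,
where angles are measured on the sphere of radius $m$. The last step is then
the classical argument that uniform visibility makes triangles slim in a
$\mathrm{CAT}(0)$ space; see \cite[Chapter~III.H]{BH99}.

\begin{proof}
Suppose that $X$ is $\delta$-hyperbolic and $\rho=\delta$. Then $\phi=\psi$ on
the branches, and Lemma~\ref{lem:local} gives
$(\psi(g)-\psi(q))\overline{(\psi(h)-\psi(q^{-1}))}=0$. This is
\eqref{eq:cotlar} in the factored form of \cite{GPX22}.

Assume now the $(\rho,m)$-Cotlar property with $m\geq20\rho$.

\smallskip
\noindent\textbf{Step 1.}
\emph{Let $u,v,w$ be vertices of $X$ spanning a geodesic triangle, with
$d(u,v)\geq2m+2\rho$. Let $a\in[u,w]$ and $b\in[v,w]$ satisfy
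$d(u,a)=d(v,b)=m$. Then $a$ or $b$ is at distance less than $5\rho$ from
$[u,v]$.}

By transitivity we may write $u=o$, $v=q.o$ and $w=g.o$. Put $h=q^{-1}g$ and
$b'=q^{-1}.b$. Then $q=gh^{-1}$, $g\in\Lex{\{a\}}$ and $h\in\Lex{\{b'\}}$. If
$d(a,b')\geq4\rho$, use the family $A_1=\{a\}$, $A_2=\{b'\}$, which is allowed
by \eqref{eq:separated}, and put $j=2$. Otherwise use the single set
$A_1=\{a,b'\}$ and put $j=1$. Both sides of \eqref{eq:cotlar} are polynomials
in the $\eps_i$ and $\bar\eps_i$. The coefficient of $\eps_1\bar\eps_j$ is $1$
on the left, and on the right it vanishes unless
\begin{equation}\label{eq:alternative}
 q\in\Lthick{A_1}\rho\qquad\text{or}\qquad q^{-1}\in\Lthick{A_j}\rho.
\end{equation}
In the first case $[u,v]$ meets $B_{5\rho}(a)$. In the second, the geodesic
$q^{-1}.[u,v]$ between $q^{-1}.o$ and $o$ meets $B_{5\rho}(b')$, so $[u,v]$
meets $B_{5\rho}(b)$.

\smallskip
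\noindent\textbf{Step 2.}
\emph{Let $u,w,w'$ be vertices and let $\sigma=[w,w']$ satisfy
$d(u,\sigma)\geq3m+2\rho$. Then any geodesics $\alpha=[u,w]$ and
$\alpha'=[u,w']$ satisfy $d(\alpha(m),\alpha'(m))<20\rho$.}

Let $v$ be a point of $\sigma$ nearest to $u$; it is a vertex. Fix a geodesic
$\pi=[u,v]$. We first show that $d(\alpha(m),\pi)<5\rho$.

If $d(v,w)\geq m$, let $b$ be the point of $\sigma$ between $v$ and $w$ with
$d(v,b)=m$. Every $c\in\pi$ satisfies $d(c,v)\leq d(c,b)$, and hence
$d(c,b)\geq m/2>5\rho$. So Step~1 forces $d(\alpha(m),\pi)<5\rho$.

If $d(v,w)<m$, stop $\pi$ at its first point $v'$ at distance $m$ from $w$,
which is a vertex. The shortened geodesic has length at least
$d(u,w)-m\geq2m+2\rho$ and stays at distance at least $m$ from $w$. Step~1 for
$u,v',w$, with $b=w$, gives the same conclusion.

Thus $d(\alpha(m),\pi(t))<5\rho$ for some $t$. Comparing distances from $u$
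gives $|t-m|<5\rho$, so $d(\alpha(m),\pi(m))<10\rho$. The same holds for
$\alpha'$, and the claim follows.

\smallskip
\noindent\textbf{Step 3.}
\emph{Triangles are slim.}

Take a geodesic triangle whose corners $w_1,w_2,w_3$ are vertices. Suppose that
a vertex $u\in[w_1,w_3]$ is at distance at least $3m+2\rho$ from both other
sides. Choose geodesics $\alpha_k=[u,w_k]$, with $\alpha_1$ and $\alpha_3$
running along $[w_1,w_3]$. Two applications of Step~2 give
\[
 2m=d(\alpha_1(m),\alpha_3(m))
 \leq d(\alpha_1(m),\alpha_2(m))+d(\alpha_2(m),\alpha_3(m))<40\rho,
\]
a contradiction. So each side lies within $L=3m+2\rho+1$ of the other two.

For a triangle with arbitrary corners, trim each side to its first and last
vertex; a side containing no vertex is replaced by an end of its edge.
Consecutive trimmed sides can be joined by at most one edge, which gives a
geodesic hexagon with corners at vertices. Cutting it into four triangles shows
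that each original side lies within $4L+2$ of the other two.
\end{proof}

\begin{remark}
Every sequence $m_k\to\infty$ has a term exceeding $20\rho$, so
Theorem~\ref{thm:scale} gives the equivalence of conditions (i)--(iii) in
\cite[Theorem~4.4]{Me24}. Conditions (iv) and (v) there ask, at the scales
$m_k$ and for $g\in\Lex A$, $h\in\Lex{A'}$ with $|gh^{-1}|\geq2m_k+2\rho$, that
every geodesic $[o,gh^{-1}.o]$ pass within $\rho$ of $A$ or every geodesic
$[o,hg^{-1}.o]$ pass within $\rho$ of $A'$. In (iv) the sets $A,A'$ are equal
or $4\rho$-separated, and in (v) they are singletons. Both conditions follow
from hyperbolicity by Lemma~\ref{lem:local}, and either can replace
\eqref{eq:alternative} in Step~1. Hence all five conditions are equivalent,
with no assumption on the ratios $m_{k+1}/m_k$.
\end{remark}

\end{document}
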